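\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Pol}{\mathsf{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MM}{\overline{\mathsf{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wL}{{\widetilde{\Lambda}}}
\newcommand{\hb}{\widehat{\beta}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\baselineskip=15pt

\title[Rational curves, quadrics, and the tautological ring]
{Rational curves, quadrics, and the tautological ring of the moduli of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande and Yin proved that Noether-Lefschetz loci generate the tautological Chow ring of the moduli space of $K3$ surfaces. Their argument rests on Getzler's relation in genus 1. We give a short proof, for every lattice polarization, which uses no curves of genus 1. For lattices of rank at least 2, a single contraction of the WDVV relation suffices. In rank 1, the missing relations come from the fact that a general $K3$ surface lies on no quadric of rank 4.
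\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Tautological classes}
Let $\Lambda$ be a lattice polarization containing a quasi-polarization $H$ of degree $2\ell>0$, and let
$$\pi:\X_\Lambda\rightarrow\M_\Lambda$$
be the universal family of complex $\Lambda$-polarized $K3$ surfaces. For $\Lambda=\mathbb{Z}H$, the base is the moduli space $\M_{2\ell}$ of quasi-polarized surfaces. All Chow groups have $\Q$-coefficients. We write
$$c=c_2(\mathcal{T}_\pi)\,,\qquad \mathbb{E}=\pi_*\omega_\pi\,,\qquad \lambda=c_1(\mathbb{E})\,.$$
Each larger lattice $\wL\supset\Lambda$ gives a Noether-Lefschetz locus $\iota:\M_\wL\rightarrow\M_\Lambda$. The classes $\iota_*[\M_\wL]$ generate a subalgebra
$$\NL^\star(\M_\Lambda)\subset\A^\star(\M_\Lambda)\,.$$

Following \cite{PY}, call $L\in\Lambda$ {\it admissible} if it is a positive multiple of an effective primitive class of square at least $-2$. The reduced genus 0 Gromov-Witten invariant $N_0(L)$ of such a class is positive by the Yau-Zaslow formula \cite{Bea,BrL,KMPS}. The rational curves in the fibers of $\pi$ then determine a lift of $L$ to the total space,
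$$\mathcal{L}\,=\,\frac{1}{N_0(L)}\,\epsilon_*\big[\MM_{0,1}(\pi,L)\big]^\red\ \in\ \A^1(\X_\Lambda)\,,$$
where $\epsilon$ is the evaluation map. The {\it strict tautological ring} $\R^\star(\M_\Lambda)$ is generated by the push-forwards, from all $\M_\wL$ with $\wL\supseteq\Lambda$, of products of the classes
\begin{equation}\label{strict}
\pi_*\big(\mathcal{L}_1^{a_1}\cdots\mathcal{L}_n^{a_n}\,c^b\big)\,,\qquad L_1,\ldots,L_n\in\wL\ \text{ admissible}\,.
\end{equation}

Our purpose is to give a simpler proof of the main result of \cite{PY}, which answers a conjecture of Marian, Oprea, and Pandharipande \cite{MOP}.

\begin{theorem}[Pandharipande-Yin]\label{main}
For every lattice polarization $\Lambda$,
$$\NL^\star(\M_\Lambda)=\R^\star(\M_\Lambda)\,.$$
In particular, $\NL^\star(\M_{2\ell})=\R^\star(\M_{2\ell})$ for all $\ell>0$.
\end{theorem}

The proof is an induction on codimension based on Theorems \ref{wdvv} and \ref{quad} below.

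\subsection{$\kappa$ classes and moments}\label{norm}
The lift $\mathcal{L}$ is not visibly linear in $L$, so we calculate with another one. Admissible classes span $\Lambda_\Q$, so every $L\in\Lambda_\Q$ has a lift to $\A^1(\X_\Lambda)$. Two lifts differ by a class from the base, and $\pi_*c=24$. Hence exactly one lift, again denoted by $L$, satisfies
\begin{equation}\label{normal}
\pi_*(L\,c)=0\,.
\end{equation}
It is linear in $L$ and compatible with restriction to Noether-Lefschetz loci. Let
$$\Pol_\Lambda=\Sym^\star(\Lambda_\Q)[c]$$
be the graded polynomial ring with $\Lambda$ in degree 1 and $c$ in degree 2. By a {\it $\kappa$ class} we will mean a class
$$\kappa(\alpha)=\pi_*\alpha\ \in\ \A^k(\M_\Lambda)\,,\qquad\alpha\in\Pol_\Lambda^{k+2}\,.$$

Let $\beta\in\Lambda$ be any nonzero class, and let $\phi:\MM_{0,0}(\pi,\beta)\rightarrow\M_\Lambda$ be the moduli space of genus 0 stable maps to the fibers. The universal image curve is a divisor in $\phi^*\X_\Lambda$ of class
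$$\hb=\beta+\xi\,,$$
where $\xi$ is a divisor class on $\MM_{0,0}(\pi,\beta)$; see Section \ref{image}. The {\it moments} of $\beta$ are
$$m_j(\beta)=\phi_*\Big(\xi^j\cap\big[\MM_{0,0}(\pi,\beta)\big]^\red\Big)\ \in\ \A^j(\M_\Lambda)\,,$$
so $m_0(\beta)=N_0(\beta)$. We also use $\xi$ as a formal variable. The map $\kappa$ is extended $\xi$-linearly, and braces denote the substitution of moments for powers of $\xi$:
$$\Big\{\sum_j\gamma_j\,\xi^j\Big\}_\beta=\sum_j\gamma_j\,m_j(\beta)\,.$$

\subsection{WDVV and quadrics}
From Gromov-Witten theory we need one relation.

\begin{theorem}\label{wdvv}
Let $\beta,D\in\Lambda$ with $\beta\neq0$, and put $e=\langle\beta,D\rangle$. Let $0\leq j<k$ and $\alpha\in\Pol_\Lambda^{k-1-j}$. Then
\begin{equation}\tag{\dag}
\Big\{\xi^j\Big(e^2\,\kappa(\alpha c\hb)-2e\,\kappa(\alpha D\hb^2)+\kappa(\alpha\hb^2)\,\kappa(D^2\hb)\Big)\Big\}_\beta\ \in\ \A^k(\M_\Lambda)
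\end{equation}
is a finite sum of terms $\lambda\gamma$ and $\iota_*\gamma$. Each $\gamma$ has codimension $k-1$ and is a polynomial in $\kappa$ classes and moments, on $\M_\Lambda$ in the first case and on a Noether-Lefschetz divisor in the second.
\end{theorem}

The second result is needed only in rank 1. Its proof uses no virtual classes.

\begin{theorem}\label{quad}
Let $\Lambda=\mathbb{Z}H$, and let $w=\ell c-12H^2$.
\begin{enumerate}
\item[(i)] The class $\kappa(H^3)$ lies in $\NL^1(\M_{2\ell})$.
\item[(ii)] There are finitely many rank $2$ lattices $\Lambda_i\supset\Lambda$, classes $L_i\in\Lambda_{i,\Q}$, and a class $a\in\NL^1(\M_{2\ell})$ for which
\begin{equation}\tag{\ddag}
w\,=\,aH+\frac{1}{24}\,\kappa(wc)+\sum_i\iota_*L_i\ \in\ \A^2(\X_\Lambda)\,.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent Here and below, pull-backs from the base are suppressed, and $\iota$ also denotes the induced maps of universal surfaces and of their fiber products.

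\subsection{Earlier results}
The only earlier proof of Theorem \ref{main} known to us is that of \cite{PY}. There, both the WDVV relation and Getzler's relation are exported to $\X_\Lambda^4$. The second requires all distributions of the curve class over seven strata of $\MM_{1,4}$, push-forward formulas in genus 1, and the nonvanishing of the genus 1 invariants, which is deduced from the Katz-Klemm-Vafa formula. None of these is used here. We also need neither the comparison of the image divisor with $\mathcal{L}$ \cite[Theorem 5]{PY} nor the vanishing of the virtual class for inadmissible classes, since the moments of all classes are carried through the induction. The longer route gives more than Theorem \ref{main}, namely a universal decomposition of the small diagonal, which we do not reprove.

The idea of exporting WDVV, the image divisor, and the insertion of a diagonal and two divisors are all taken from \cite[Sections 4 and 5]{PY}, and Theorem \ref{wdvv} is a variant of the relations found there. The new observation is that, with the linear normalization \eqref{normal}, the relation becomes a polynomial identity in $\beta$ and $D$. Once $D$ can be chosen orthogonal to $\beta$, the identity accounts for every $\kappa$ class except $\kappa(c^b)$, and $\kappa(c^b)$ was computed by van der Geer and Katsura \cite{GK}.

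Rank 4 quadrics were brought into the subject by Farkas and Rim\'anyi. For $\ell\geq3$, Theorem \ref{quad}(i) follows from their formula \cite[Theorem 1.3]{FR}; we include a direct argument for all $\ell$. We obtain part (ii) by applying their idea to the projection of the surface from a moving point. Part (ii) is a family version of the formula $c_2(X)=24\,c_X$ of Beauville and Voisin \cite{BV}, whose proof uses elliptic curves. For a fixed surface, a different projective approach is due to Bazhov \cite{Baz}. In families, a relation of the same shape is derived from Getzler's relation in \cite[Section 7.3]{PY}.

Automorphic methods show that Noether-Lefschetz divisors span $\A^1(\M_{2\ell})$ \cite{BLMM}, and they give generation results in cohomology by an induction over Noether-Lefschetz loci \cite{BL}. We use neither result. As in \cite{PY}, we take as given the formal properties of reduced virtual classes, the Yau-Zaslow formula, and the theorem of \cite{BKPS} on $\lambda$.

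\section{Noether-Lefschetz loci}

\subsection{Conventions}
A lattice polarization consists of a primitive sublattice $\Lambda$ of the $K3$ lattice of signature $(1,r-1)$, a primitive class $H\in\Lambda$ of positive square, and a choice of positive roots in $H^\perp\subset\Lambda$. On the surfaces parameterized by $\M_\Lambda$, the class $H$ is nef and the chosen roots are effective. The stack $\M_\Lambda$ is nonsingular and Deligne-Mumford of dimension $20-r$, and a very general point of it has Picard lattice $\Lambda$. See \cite{Dol} for the moduli spaces and \cite{Kr} for intersection theory on stacks.

The obstruction to deforming a line bundle lies in $R^2\pi_*\OO=\mathbb{E}^\vee$. Accordingly, the map $\iota:\M_\wL\rightarrow\M_\Lambda$, which is finite and unramified, has normal bundle $\mathrm{Hom}(\wL/\Lambda,\mathbb{E}^\vee)$.

\subsection{The Hodge class}
The following three facts are known.

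\begin{proposition}\label{basic}
For all lattice polarizations $\Lambda\subset\wL$:
\begin{enumerate}
\item[(i)] $\lambda\in\NL^1(\M_\Lambda)$,
\item[(ii)] $\iota_*\NL^\star(\M_\wL)\subset\NL^\star(\M_\Lambda)$,
\item[(iii)] $\kappa(c^b)\in\Q\,\lambda^{2b-2}$ for all $b\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.2 and its proof]{BKPS}, the period domain of $\M_\Lambda$ carries an automorphic form of positive weight which vanishes only along Noether-Lefschetz divisors. This is (i).

For (ii), it is enough to show that the linear span of the Noether-Lefschetz classes is closed under products, since these spans are preserved by $\iota_*$. By (i) and the projection formula, the span is stable under multiplication by $\lambda$. The fiber product of two Noether-Lefschetz loci is a finite disjoint union of Noether-Lefschetz loci, and the excess bundle on each is a sum of copies of $\mathbb{E}^\vee$. The excess intersection formula completes the argument.

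Part (iii) is the calculation of \cite{GK}. Grothendieck-Riemann-Roch gives
$$\pi_*\mathrm{td}(\mathcal{T}_\pi)=1+\exp(-\lambda)\,.$$
The Todd class is a series in $c$ and $c_1(\mathcal{T}_\pi)=-\lambda$. At $\lambda=0$ it equals $(y/2)^2/\sin^2(y/2)$ with $y^2=c$, in which every power of $c$ has a positive coefficient. Now use induction on $b$.
\end{proof}

\section{The WDVV relation}

\subsection{The image divisor}\label{image}
Fix $\beta\neq0$ in $\Lambda$. The stack $\MM_{0,n}(\pi,\beta)$ is proper over $\M_\Lambda$ and carries a reduced virtual class of relative dimension $n$ \cite{MP}. This class is the flat pull-back of the reduced class of $\MM=\MM_{0,0}(\pi,\beta)$. Let
$$f:\mathsf{C}\rightarrow\phi^*\X_\Lambda$$
be the universal map over $\MM$. The complex $Rf_*\OO_{\mathsf{C}}$ is perfect and vanishes at the generic point of each $K3$ fiber. By \cite{KM}, it defines a Cartier divisor, with line bundle $\det Rf_*\OO_{\mathsf{C}}$, whose restriction to each fiber is the image cycle of the stable map. Since $H^1(X,\OO_X)=0$ for a $K3$ surface, the class $\hb$ of this divisor differs from $\beta$ by the pull-back of a class $\xi\in\mathrm{Pic}(\MM)_\Q$.

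Let $\epsilon^n:\MM_{0,n}(\pi,\beta)\rightarrow\X_\Lambda^n$ be the evaluation map to the $n$-fold fiber product. A subscript $(i)$ indicates pull-back from the $i$th factor, and $\Delta_{(ij)}$ is a relative diagonal.

\begin{proposition}\label{push}
For all $n,j\geq0$,
$$\epsilon^n_*\Big(\xi^j\cap\big[\MM_{0,n}(\pi,\beta)\big]^\red\Big)=\big\{\xi^j\,\hb_{(1)}\cdots\hb_{(n)}\big\}_\beta\,.$$
\end{proposition}

\begin{proof}
Let $Z\subset\MM$ be an integral substack. Over $Z$, the evaluation lifts to maps
$$\MM_{0,n}(\pi,\beta)|_Z\longrightarrow\mathsf{C}^n|_Z\longrightarrow\X_\Lambda^n\times_{\M_\Lambda}Z\,.$$
The first two spaces are flat over $Z$, so the push-forward of the fundamental class can be computed over the generic point of $Z$. There, the first map is an isomorphism over a dense open set, and the second sends $[\mathsf{C}^n]$ to the $n$-fold product of the image cycle. The push-forward is therefore
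$$\hb_{(1)}\cdots\hb_{(n)}\cap\big[\X_\Lambda^n\times_{\M_\Lambda}Z\big]\,.$$
Apply this to a cycle representing $\xi^j\cap[\MM]^\red$, and push forward to $\X_\Lambda^n$.
\end{proof}

For $L$ admissible, the case $n=1$, $j=0$ compares the two lifts:
\begin{equation}\label{compare}
\mathcal{L}=L+\frac{m_1(L)}{N_0(L)}\,.
\end{equation}

\subsection{Splitting}\label{split}
Let $\tau:\MM_{0,4}(\pi,\beta)\rightarrow\MM_{0,4}$ be the forgetful map. By the splitting axiom \cite{Beh}, the intersection of the reduced class with the pull-back of a boundary point of $\MM_{0,4}$ is a finite sum over the ordered decompositions
$$\beta=\beta_1+\beta_2$$
which occur on the fibers of $\pi$. In the reduced theory, the summands are as follows.

\begin{enumerate}
\item[$\bullet$] If $\beta_1$ or $\beta_2$ is zero, the summand is $[\MM_{0,3}(\pi,\beta)]^\red$.
\item[$\bullet$] Otherwise, let $\wL$ be the saturation of $\Lambda+\mathbb{Z}\beta_1$. Take the product over $\M_\wL$ of the reduced classes of $\MM_{0,3}(\pi,\beta_1)$ and $\MM_{0,3}(\pi,\beta_2)$, and impose the diagonal of $\X_\wL^2$ at the node. The summand is this class if $\wL\neq\Lambda$, and is $-\lambda$ times this class if $\wL=\Lambda$.
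\end{enumerate}

This is the usual form of the axiom in families; see the obstruction calculation of \cite[Lemma 1]{MP} and its use in \cite[Section 4.3]{PY}. We recall the reason for the second rule. The relative Picard space of $\pi$ is the disjoint union of the spaces $\M_\wL$ over the pairs $(\wL,\beta_1)$. It has obstruction bundle $\mathbb{E}^\vee$ over $\M_\Lambda$, so its virtual class is $[\M_\wL]$ where the rank jumps and $-\lambda\cap[\M_\Lambda]$ where it does not. The semiregularity map sends the obstruction space of a nonconstant stable map onto $\mathbb{E}^\vee$. Its kernel, the reduced theory, is the obstruction theory relative to the Picard space via $\det Rf_*\OO_{\mathsf{C}}$; see \cite{STV}. When both halves of the curve are nonconstant, the obstruction space surjects onto $\mathbb{E}^\vee\oplus\mathbb{E}^\vee$, and reduction removes only the sum of the two components. The remaining copy of $\mathbb{E}^\vee$ is the obstruction bundle of the Picard space at $\beta_1$. The rule then follows from the functoriality of virtual pull-back \cite{Man}.

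To treat the two cases together, let $\iota^{\mathrm{vir}}_*$ denote $\iota_*$ if $\wL\neq\Lambda$, and multiplication by $-\lambda$ if $\wL=\Lambda$. Write $\hb_i=\beta_i+\xi_i$ for the image divisors of the two halves. Image divisors and normalized lifts are both additive, so $\xi$ restricts to $\xi_1+\xi_2$.

\subsection{Proof of Theorem \ref{wdvv}}
Intersect $\xi^j\cap[\MM_{0,4}(\pi,\beta)]^\red$ with the pull-back of the boundary point $(12|34)$, and push forward to $\X_\Lambda^4$. By Section \ref{split} and Proposition \ref{push}, the result is
\begin{multline}\label{1234}
\Big\{\xi^j\Big(\Delta_{(12)}\hb_{(1)}\hb_{(3)}\hb_{(4)}+\Delta_{(34)}\hb_{(1)}\hb_{(2)}\hb_{(3)}\Big)\Big\}_\beta\\
+\sum_{\beta_1,\beta_2\neq0}\langle\beta_1,\beta_2\rangle\ \iota_*^{\mathrm{vir}}
\Big\{(\xi_1+\xi_2)^j\,\hb_{1,(1)}\hb_{1,(2)}\hb_{2,(3)}\hb_{2,(4)}\Big\}_{\beta_1,\beta_2}\,.
\end{multline}
The last braces replace $\xi_1^{j_1}\xi_2^{j_2}$ by $m_{j_1}(\beta_1)m_{j_2}(\beta_2)$. The factor $\langle\beta_1,\beta_2\rangle=\kappa(\hb_1\hb_2)$ comes from the node.

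The points $(12|34)$ and $(13|24)$ of $\MM_{0,4}\cong\proj^1$ are linearly equivalent, so \eqref{1234} is unchanged when the markings 2 and 3 are exchanged. Multiply this equality by
$$\alpha_{(1)}\,\Delta_{(12)}\,D_{(3)}\,D_{(4)}$$
and push forward to $\M_\Lambda$. We have $\Delta_{(12)}^2=c_{(1)}\Delta_{(12)}$ and $\kappa(D\hb)=e$. The two unsplit terms of $(12|34)$ therefore give
$$e^2\,\kappa(\alpha c\hb)\qquad\text{and}\qquad\kappa(\alpha\hb^2)\,\kappa(D^2\hb)\,,$$
while each unsplit term of $(13|24)$ gives $e\,\kappa(\alpha D\hb^2)$. With $e_i=\langle\beta_i,D\rangle$, we find that the class $(\dag)$ equals
$$\sum_{\beta_1,\beta_2\neq0}\langle\beta_1,\beta_2\rangle\ \iota_*^{\mathrm{vir}}
\Big\{(\xi_1+\xi_2)^j\Big(e_1e_2\,\kappa(\alpha\hb_1\hb_2)-e_2^2\,\kappa(\alpha\hb_1^2)\Big)\Big\}_{\beta_1,\beta_2}\,.$$
The expression in braces is a polynomial in $\kappa$ classes and moments on $\M_\wL$ of codimension $k-1$. \qed

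\section{Quadrics of rank $4$}

\subsection{A Chern class relation}
The loci used here are those of \cite{FR}, but we will not need formulas for their classes.

\begin{proposition}\label{chern}
Let $V$ and $W$ be vector bundles of ranks $n\geq3$ and $4n-7+i$ on a nonsingular base, with $i\geq1$. Suppose there is a map $\Sym^2V\rightarrow W$ which, on every fiber, kills no nonzero tensor of rank at most $4$. Then
$$c_i(W)+s_1\,c_{i-1}(W)+\cdots+s_i=0\,,$$
where $s_j$ is a polynomial of weighted degree $j$ in the Chern classes of $V$ with rational coefficients.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\proj(\Sym^2V)$ be the locus of lines spanned by tensors of rank at most 4, let $p$ be its projection to the base, and let $h=c_1(\OO(1))$. The space $\Sigma$ is the birational image of $\proj(\Sym^2S)$, where $S\subset V$ is the tautological subbundle on the Grassmann bundle of subspaces of dimension $\min(n,4)$. Hence $p$ has relative dimension $4n-7$, also when $n=3$, and
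$$\sigma_j=p_*\big(h^{4n-7+j}\cap[\Sigma]\big)$$
is a polynomial in the Chern classes of $V$. The number $\sigma_0$ is the degree of a fiber of $p$, so it is positive. By hypothesis, $p^*W\otimes\OO(1)$ has a nowhere vanishing section on $\Sigma$. Pushing forward its top Chern class gives $\sum_j\sigma_j\,c_{i-j}(W)=0$.
\end{proof}

\subsection{An open set of moduli}
Let $\Lambda=\mathbb{Z}H$. Suppose a surface $(X,H)\in\M_{2\ell}$ contains an integral curve of class $A\neq H$ with $\langle A,H\rangle\leq2\ell$. Since $H$ is primitive, $A$ is not proportional to $H$. Adjunction and the Hodge index theorem give $-2\leq\langle A,A\rangle\leq2\ell$, so there are only finitely many possibilities for the saturation of $\mathbb{Z}H+\mathbb{Z}A$. Together with Proposition \ref{basic}(i), this provides finitely many Noether-Lefschetz divisors $\M_{\Lambda_i}$ on whose complement
$$U\subset\M_{2\ell}$$
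no such curve exists and $\lambda=0$. For $(X,H)\in U$:

\begin{enumerate}
\item[$\bullet$] Every member of $|H|$ is integral, and $H$ is ample.
\item[$\bullet$] There is no elliptic curve of degree 1 or 2. By \cite{SD}, $H$ is therefore very ample if $\ell\geq2$, and defines a double cover of $\proj^2$ if $\ell=1$.
\item[$\bullet$] The map $\Sym^2H^0(X,H)\rightarrow H^0(X,2H)$ kills no nonzero tensor of rank at most 4.
\end{enumerate}

To see the last property, write a tensor of rank at most 4 in the kernel as $z_1z_2-z_3z_4$. If one of the sections $z_i$ is zero, then so is one in the other product, and the tensor vanishes. If not, then
$$\mathrm{div}(z_1)+\mathrm{div}(z_2)=\mathrm{div}(z_3)+\mathrm{div}(z_4)\,,$$
and all four divisors are prime. So $z_3z_4$ is a scalar multiple of $z_1z_2$ in $\Sym^2H^0(X,H)$, and the scalar must be 1.

The class $H$ need not come from a line bundle on the universal surface $\X_U$. We therefore pass to the family $P\rightarrow U$ of linear systems $|H|\cong\proj^{\ell+1}$. On
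$$\rho:Y=\X_U\times_UP\rightarrow P\,,$$
the universal divisor defines a line bundle $\mathsf{H}$ with
$$c_1(\mathsf{H})=H+t\,,$$
where $t\in\A^1(P)$ restricts to the hyperplane class of each $|H|$. Multiplication by $t^{\ell+1}$ followed by push-forward is a left inverse to pull-back, both for $P\rightarrow U$ and for $Y\rightarrow\X_U$. The sheaves
$$V=\rho_*\mathsf{H}\,,\qquad W=\rho_*\mathsf{H}^{\otimes2}$$
are vector bundles of ranks $\ell+2$ and $4\ell+2$.

\subsection{Proof of Theorem \ref{quad}}
\ \smallskip

\noindent{\bf Part (i).} Proposition \ref{chern} applies to $\Sym^2V\rightarrow W$ with $i=1$, so $c_1(W)=\mu\,c_1(V)$ for some $\mu\in\Q$. By Grothendieck-Riemann-Roch, \eqref{normal}, and the vanishing of $\lambda$,
$$c_1(V)=\tfrac16\,\kappa(H^3)+(\ell+2)\,t\,,\qquad c_1(W)=\tfrac86\,\kappa(H^3)+(8\ell+4)\,t\,.$$
Restriction to a fiber $|H|$ shows $\mu=\frac{8\ell+4}{\ell+2}\neq8$. Hence $\kappa(H^3)$ vanishes on $P$, and so on $U$.

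The spaces $\M_{\Lambda_i}$ are irreducible, since the orthogonal complement of a rank 2 lattice polarization contains a hyperbolic plane; see \cite[Section 5]{Dol}. By excision, $\kappa(H^3)$ is a linear combination of the classes $\iota_*[\M_{\Lambda_i}]$.

\medskip
\noindent{\bf Part (ii).} Let $\mathsf{B}\subset\A^\star(Y)$ be the subring generated by $H$ and $\A^\star(P)$. We first show that $c\in\mathsf{B}$.

\smallskip
\noindent$\bullet$ Let $\ell\geq2$. On $Y$, consider the sections of $\mathsf{H}$ vanishing at the moving point and the sections of $\mathsf{H}^{\otimes2}$ vanishing there to order two:
$$V'=\ker\big(\rho^*V\rightarrow\mathsf{H}\big)\,,\qquad W'=\ker\big(\rho^*W\rightarrow J\big)\,.$$
Here $J$ is the bundle of relative 1-jets of $\mathsf{H}^{\otimes2}$, an extension of $\mathsf{H}^{\otimes2}$ by $\Omega_\rho\otimes\mathsf{H}^{\otimes2}$. Both maps are surjective by very ampleness, so $V'$ and $W'$ are bundles of ranks $\ell+1$ and $4\ell-1$. By the Whitney formula, $\mathsf{B}$ contains
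$$c_1(V')\,,\quad c_2(V')\,,\quad c_1(W')\,,\quad c_2(W')+c\,.$$
Multiplication sends $\Sym^2V'$ to $W'$, and Proposition \ref{chern} with $i=2$ gives $c_2(W')\in\mathsf{B}$. Hence $c\in\mathsf{B}$.

\smallskip
\noindent$\bullet$ Let $\ell=1$. The double cover $g:Y\rightarrow\proj(V^\vee)$, with ramification divisor $F$, gives an exact sequence
$$0\rightarrow g^*\Omega_{\proj(V^\vee)/P}\rightarrow\Omega_\rho\rightarrow\OO_F(-F)\rightarrow0\,.$$
The Chern classes of the first term lie in $\mathsf{B}$ by the Euler sequence. Taking $c_1$ gives $[F]\in\mathsf{B}$, and then taking $c_2$ gives $c\in\mathsf{B}$.

\smallskip
In both cases, $w\in\Q H^2+\A^1(P)H+\A^2(P)$. The coefficient of $H^2$ is zero because $w$ has degree 0 on the fibers. After multiplying by $t^{\ell+1}$ and pushing forward to $\X_U$, we obtain $w\in\A^1(U)H+\A^2(U)$. By excision,
$$w=aH+b+\sum_i\iota_*\delta_i\ \in\ \A^2(\X_\Lambda)$$
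for some $a\in\A^1(\M_{2\ell})$, $b\in\A^2(\M_{2\ell})$, and $\delta_i\in\A^1(\X_{\Lambda_i})$.

The boundary terms $\delta_i$ need not be computed. Since $\M_{\Lambda_i}$ is irreducible with very general Picard lattice $\Lambda_i$, the divisor class $\delta_i$ is the sum of a normalized lift $L_i\in\Lambda_{i,\Q}$ and a class from $\M_{\Lambda_i}$. We absorb the latter into $b$, so that $\delta_i=L_i$. Now multiply by $c$ and by $H$, and push forward. By \eqref{normal},
$$\kappa(wc)=24\,b\,,\qquad -12\,\kappa(H^3)=2\ell\,a+\sum_i\langle L_i,H\rangle\,\iota_*[\M_{\Lambda_i}]\,.$$
The first equation identifies $b$. The second, with part (i), gives $a\in\NL^1(\M_{2\ell})$. \qed

\section{Noether-Lefschetz generation}

\subsection{Overview}
We prove the following statement by induction on $k$, for all lattices at once.

\begin{proposition}\label{ind}
For every lattice polarization $\Lambda$, the space $\NL^k(\M_\Lambda)$ contains all $\kappa$ classes of codimension $k$ and the moments $m_k(\beta)$ of all nonzero $\beta\in\Lambda$.
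\end{proposition}

The case $k=0$ is trivial. Let $k\geq1$, and assume the statement in all lower codimensions. We write $\equiv$ for equality in
$$\big(\A^k(\M_\Lambda)/\NL^k(\M_\Lambda)\big)\otimes\com\,.$$
By the induction hypothesis, a product of $\kappa$ classes and moments is $\equiv0$ if at least two factors have positive codimension. By the induction hypothesis, Theorem \ref{wdvv}, and Proposition \ref{basic}, every class $(\dag)$ is $\equiv0$.

If $\beta$ is primitive with $\langle\beta,\beta\rangle>0$ and $\langle\beta,H\rangle>0$, then $N_0(\beta)\neq0$. The multiples of these classes are Zariski dense in $\Lambda_\com$. So a congruence which is polynomial in $(\beta,D)$ and homogeneous in $\beta$, and which holds for all such $\beta$ and all $D\in\Lambda$, holds for all $\beta,D\in\Lambda_\com$.

\subsection{Linear relations}\label{linear}
Write $q=\langle\beta,\beta\rangle$ and $e=\langle\beta,D\rangle$.

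\smallskip
\noindent$\bullet$ Take $\alpha=1$ and $j=k-1$ in $(\dag)$. We have
\begin{align*}
\kappa(c\hb)&=24\,\xi\,,&\kappa(D\hb^2)&=\kappa(\beta^2D)+2e\,\xi\,,\\
\kappa(\hb^2)&=q\,,&\kappa(D^2\hb)&=\kappa(\beta D^2)+\langle D,D\rangle\,\xi\,,
\end{align*}
and so
\begin{equation}\label{mom}
\big(20e^2+q\langle D,D\rangle\big)\,m_k(\beta)+\big(q\,\kappa(\beta D^2)-2e\,\kappa(\beta^2D)\big)\,m_{k-1}(\beta)\equiv0\,.
\end{equation}
For every $\beta\neq0$, the first coefficient can be made nonzero: take $D=\beta$ if $q\neq0$, and any $D$ with $e\neq0$ if $q=0$. Therefore $m_k(\beta)\equiv0$ if $k\geq2$. For $k=1$, the same conclusion holds as soon as the $\kappa$ classes of codimension 1 are $\equiv0$. Only the $\kappa$ classes remain to be treated.

\smallskip
\noindent$\bullet$ Let $k=1$. For $q\neq0$, the choice $D=\beta$ in \eqref{mom} gives $21q\,m_1(\beta)\equiv N_0(\beta)\,\kappa(\beta^3)$. We substitute this into \eqref{mom} and cancel $N_0(\beta)$. By density,
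\begin{equation}\label{one}
\big(20e^2+q\langle D,D\rangle\big)\,\kappa(\beta^3)+21q\,\big(q\,\kappa(\beta D^2)-2e\,\kappa(\beta^2D)\big)\equiv0
\end{equation}
for all $\beta,D\in\Lambda_\com$.

\smallskip
\noindent$\bullet$ Let $k\geq2$, and take $j=0$ and $\alpha\in\Pol_\Lambda^{k-1}$ in $(\dag)$. Every term containing a moment of positive codimension is now $\equiv0$, and so is the product $\kappa(\alpha\beta^2)\kappa(\beta D^2)$. We are left with
$$N_0(\beta)\,e\,\big(e\,\kappa(\alpha\beta c)-2\,\kappa(\alpha\beta^2D)\big)\equiv0\,.$$
We cancel $N_0(\beta)$, apply density, and divide by the nonzero polynomial $e$:
\begin{equation}\label{high}
\langle\beta,D\rangle\,\kappa(\alpha\beta c)\equiv2\,\kappa(\alpha\beta^2D)
\end{equation}
for all $\beta,D\in\Lambda_\com$.

\subsection{Rank at least $2$}
Let $x\in\Lambda_\com$ satisfy $\langle x,x\rangle=1$. The cubes of such vectors span $\Sym^3\Lambda_\com$. Since the rank is at least 2, we can extend $x$ to an orthonormal pair $x,y$. For $s\in\com$, set
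$$\beta=x+sy\,,\qquad D=y-sx\,,$$
so that $e=0$ and $q=\langle D,D\rangle=1+s^2$.

\medskip
\noindent{\bf Codimension $1$.} Relation \eqref{one} becomes $\kappa(\beta^3)+21\,\kappa(\beta D^2)\equiv0$. The coefficients of $s^0$ and $s^2$ are
$$\kappa(x^3)+21\,\kappa(xy^2)\equiv0\,,\qquad 21\,\kappa(x^3)-39\,\kappa(xy^2)\equiv0\,.$$
Hence $\kappa(x^3)\equiv0$, and $\kappa\equiv0$ on $\Sym^3\Lambda_\Q$. The other classes, $\kappa(Lc)$, vanish by \eqref{normal}.

\medskip
\noindent{\bf Codimension $k\geq2$.} Relation \eqref{high} becomes $\kappa(\alpha\beta^2D)\equiv0$. The coefficients of $s^3$ and $s$ give
$$\kappa(\alpha xy^2)\equiv0\,,\qquad 2\,\kappa(\alpha xy^2)-\kappa(\alpha x^3)\equiv0\,.$$
Hence $\kappa(\alpha x^3)\equiv0$, and $\kappa\equiv0$ on every monomial with at least three factors from $\Lambda$. Then \eqref{high}, with $\langle\beta,D\rangle\neq0$, gives $\kappa(\alpha\beta c)\equiv0$ for all $\beta$. The only monomial left is a power of $c$, which is covered by Proposition \ref{basic}.

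\subsection{Rank $1$}
Let $\Lambda=\mathbb{Z}H$. Codimension 1 is settled by Theorem \ref{quad}(i) and \eqref{normal}. For $k\geq2$, relation \eqref{high} reads
\begin{equation}\label{rankone}
\ell\,\kappa(\alpha Hc)\equiv\kappa(\alpha H^3)\,,\qquad\alpha\in\Pol_\Lambda^{k-1}\,.
\end{equation}
Multiply $(\ddag)$ by $\eta\in\Pol_\Lambda^k$ and push forward. The terms $a\,\kappa(H\eta)$ and $\iota_*\kappa(L_i\eta)$ are $\equiv0$ by the induction hypothesis and Proposition \ref{basic}(ii), so
\begin{equation}\label{weta}
24\,\kappa(w\eta)\equiv\kappa(wc)\,\kappa(\eta)\,.
\end{equation}

\medskip
\noindent{\bf Codimension $2$.} Take $\eta=w$, for which $\kappa(\eta)=0$. By \eqref{weta}, Proposition \ref{basic}, and \eqref{rankone},
$$0\equiv\kappa(w^2)=\ell^2\kappa(c^2)-24\ell\,\kappa(H^2c)+144\,\kappa(H^4)\equiv120\,\kappa(H^4)\,.$$
Hence $\kappa(H^4)$, $\kappa(H^2c)$, and $\kappa(c^2)$ are all $\equiv0$.

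\medskip
\noindent{\bf Codimension $k\geq3$.} Both factors on the right side of \eqref{weta} now have positive codimension. Taking $\eta=\alpha H$ and using \eqref{rankone}, we find
$$0\equiv\kappa(w\alpha H)=\ell\,\kappa(\alpha Hc)-12\,\kappa(\alpha H^3)\equiv-11\,\kappa(\alpha H^3)\,.$$
So $\kappa\equiv0$ on all multiples of $H^3$ and of $Hc$. Again only a power of $c$ is left, and Proposition \ref{basic} applies. This completes the induction and proves Proposition \ref{ind}. \qed

\subsection{Proof of Theorem \ref{main}}
By \eqref{compare} and the projection formula, each class \eqref{strict} is a polynomial in the $\kappa$ classes of $\M_\wL$ and the moments $m_1(L_i)$. By Proposition \ref{ind}, all products of the classes \eqref{strict} lie in $\NL^\star(\M_\wL)$. By Proposition \ref{basic}(ii), their push-forwards lie in $\NL^\star(\M_\Lambda)$. Hence
$$\R^\star(\M_\Lambda)\subset\NL^\star(\M_\Lambda)\,,$$
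and the opposite inclusion holds by definition. \qed

\end{document}
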